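\documentclass[twoside]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[proposition]{Remark}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\pa}{\partial}
\newcommand{\ang}[1]{\langle #1\rangle}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\phi}{\varphi}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\begin{document}

\title[Local smoothing by one multiplier]{Local smoothing at a degenerate
trapped orbit by one multiplier}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the sharp local smoothing estimate of Christianson
and Wunsch for surfaces of revolution with a degenerately unstable closed
geodesic. After a Fourier transform in angle and time, the estimate follows
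from integration by parts against an explicit multiplier. The same
computation applies at every energy and on the whole line, so no microlocal
analysis, resolvent bounds or study of turning points is needed.
\end{abstract}

\maketitle

\section{Introduction}

A solution of the Schr\"odinger equation on Euclidean space, once localized
in space and averaged in time, is half a derivative smoother than its
initial data \cite{CS,Sj,Ve}. Doi \cite{Doi} showed that a trapped geodesic
rules out the full gain, while for sufficiently unstable trapping the loss
is smaller than any power \cite{Bu,Ch1}. Christianson and Wunsch \cite{CW}
found the first examples in which a definite fraction of the half
derivative is lost. The aim of this note is to prove their estimate by
elementary means.

Fix an integer $m\geq2$, and let $X=\RR_x\times(\RR/2\pi\ZZ)_\theta$ carry
the metric
\[
dx^2+A(x)^2d\theta^2,\qquad A(x)=(1+x^{2m})^{1/2m}.
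\]
Its volume form is $A\,dx\,d\theta$, its Laplacian is
$\Delta=A^{-1}\pa_xA\pa_x+A^{-2}\pa_\theta^2$, and $\{x=0\}$ is a closed
geodesic. Multiplication by $A^{1/2}$ maps $L^2(X)$ unitarily onto
$L^2(dx\,d\theta)$, and for $k\in\ZZ$,
\begin{equation}\label{E:conj}
-A^{1/2}\Delta A^{-1/2}\big(e^{ik\theta}g(x)\big)=e^{ik\theta}(k^2+P_k)g,
\qquad P_k=-\pa_x^2-k^2W+V_1.
\end{equation}
Here $V_1=A^{-1/2}(A^{1/2})''$ is bounded and $W=1-A^{-2}$, so $P_k$ is
self-adjoint with domain $H^2(\RR)$. Set $\rho=1+|x|$. Since
$W'=2x^{2m-1}(1+x^{2m})^{-1-1/m}$, we have
\begin{equation}\label{E:W}
W\asymp\Big(\frac{|x|}{\rho}\Big)^{2m},\qquad
xW'\asymp\frac{W}{\rho^2},\qquad
|W^{(j)}|\lesssim\frac{|x|^{2m-j}}{\rho^{2m+2}}\quad(j=1,2).
\end{equation}
Throughout, the constants in $\lesssim$ and $\asymp$ depend only on $m$,
unmarked norms are those of $L^2(\RR)$, $D=-i\pa$, and
$\ang{x}=(1+x^2)^{1/2}$.

We prove the following statement, which is \cite[Theorem 1]{CW}.

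\begin{theorem}[Local Smoothing]\label{T:main}
For each $T<\infty$ there is a constant $C$ such that $u=e^{it\Delta}u_0$
satisfies
\[
\int_0^T\|\ang{x}^{-3/2}u\|_{H^1(X)}^2\,dt\leq
C\Big(\|\ang{D_\theta}^{m/(m+1)}u_0\|_{L^2(X)}^2
+\|\ang{D_x}^{1/2}u_0\|_{L^2(X)}^2\Big)
\]
whenever the right side is finite.
\end{theorem}

\begin{remark}
The exponent $m/(m+1)$ is optimal, as was also shown in \cite{CW}. We
include a brief verification in Section~\ref{S:sharp}. The separate
resolvent theorem of \cite{CW} is neither used nor reproved here.
\end{remark}

The proof in \cite{CW} combines a commutator estimate away from $x=0$, a
frequency decomposition, a $TT^*$ argument, resolvent gluing, and a
microlocal lower bound obtained in a version of the two-parameter calculus
of Sj\"ostrand and Zworski \cite{SZ}. That scheme is extended to other
degenerate trapped sets in \cite{CM,Ch2}. The work closest to ours is that
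of Booth, Christianson, Metcalfe and Perry \cite{BCMP} on the wave equation
in the analogous geometry. They prove a lossy estimate, use it to localize
near the trapped set, and then sharpen it by means of WKB energy
functionals, adapted from \cite{MMTT}, in several frequency regimes. In the
argument below there is no preliminary estimate, no localization, and no
division into regimes.

Several of the ingredients are borrowed. Passing from time averages to
estimates at fixed energy is Kato's idea \cite{Ka}. Frequency-dependent
currents like the one in \S\ref{SS:id} are a standard tool for black hole
spacetimes \cite{DR} and for scattering on the line \cite{DS}. The weight
$x/(L+|x|)$ is a familiar Morawetz weight, and dividing an energy by the
local momentum is the WKB normalization; both appear in \cite{BCMP}. From
\cite{CW} we take the idea of working at a large fixed multiple of the
critical length scale, so that the uncertainty principle absorbs the
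errors. What we add is the choice of multiplier \eqref{E:ab}, whose
principal terms are nonnegative above, at and below the top of the
potential barrier.

\section{A positive commutator on the line}

\subsection{The multiplier identity}\label{SS:id}

Let $q,a,b$ be real, bounded, Lipschitz functions on $\RR$, let
$v\in H^2(\RR)$, and put $f=v''+qv$. We have
\[
\big(|v'|^2+q|v|^2\big)'=q'|v|^2+2\Re f\bar v',\qquad
\big(\Re v\bar v'\big)'=|v'|^2-q|v|^2+\Re f\bar v.
\]
The current $a(|v'|^2+q|v|^2)-b\Re v\bar v'$ lies in $W^{1,1}(\RR)$, so its
derivative has integral zero. That is,
\begin{multline}\label{E:id}
\int\Big((a'-b)|v'|^2+\big((a'+b)q+aq'\big)|v|^2\Big)dx\\
=\Re\int\Big(b'v\bar v'-f\,(2a\bar v'-b\bar v)\Big)dx.
\end{multline}

To motivate what follows, take $q=\tau+k^2W$. The classical choice is
$b=-a'$ with $a$ bounded, odd and increasing. It leaves $\|f\|\,\|v'\|$ on
the right of \eqref{E:id}, and $\|v'\|$ may be as large as $|k|\,\|v\|$.
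This is wasteful at the top of the barrier, where the local momentum
$|q|^{1/2}$ is much smaller than $|k|$. We shall therefore divide the
classical weight by a slowly varying upper bound $p(x)$ for the momentum.
The quotient is no longer monotone, and $b$ will be chosen to compensate.

\subsection{Smoothing for each Fourier mode}

Theorem~\ref{T:main} is a consequence of the following uniform estimate.

\begin{proposition}\label{P:mode}
For each $T<\infty$ there is a constant $C$ such that, for all $k\in\ZZ$
and $g\in H^{1/2}(\RR)$,
\begin{multline*}
\int_0^T\Big(\|\rho^{-1}\pa_xe^{-itP_k}g\|^2
+\ang{k}^2\|\rho^{-3/2}e^{-itP_k}g\|^2\Big)dt\\
\leq C\Big(\ang{k}^{2m/(m+1)}\|g\|^2+\|\ang{D_x}^{1/2}g\|^2\Big).
\end{multline*}
\end{proposition}

Indeed, write $A^{1/2}u_0=\sum_ke^{ik\theta}g_k$. By \eqref{E:conj},
\[
A^{1/2}u=\sum_ke^{ik\theta-itk^2}e^{-itP_k}g_k.
\]
As $A\geq1$ and $A'/A$ is bounded, the sum over $k$ of the left sides in
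the proposition controls the left side in the theorem. To compare the right
sides, it suffices to know that $[\ang{D_x}^{1/2},A^{1/2}]$ is bounded on
$L^2(\RR)$. The convolution kernel $G$ of $\ang{D_x}^{1/2}$ satisfies
$xG\in L^1$, because $xG$ is the kernel of a symbol of order $-1/2$. Since
$A^{1/2}$ is Lipschitz, the kernel of the commutator is
$O(|(x-y)G(x-y)|)$, and Young's inequality applies.

\subsection{Proof of Proposition \ref{P:mode}}

We reduce the proposition to an inequality at fixed energy, whose proof
occupies the rest of the section.

\begin{proposition}\label{P:ode}
There is $n_0\geq1$, depending only on $m$, with the following property.
Let $n\geq n_0$, $\tau\in\RR$ and $v\in H^2(\RR)$, and set
\[
f=v''+(\tau+n^2W)v,\qquad M=\|v\|^2+\|f\|^2.
\]
Then
\begin{equation}\label{E:ode}
\|\rho^{-1}v'\|^2+n^2\|\rho^{-3/2}v\|^2\lesssim
\big(n^{2m/(m+1)}+|\tau|^{1/2}\big)M.
\end{equation}
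\end{proposition}

Granting this, put $n=\max(|k|,n_0)\asymp\ang{k}$. Then
$P_k=-\pa_x^2-n^2W+V$, where $V=V_1+(n^2-k^2)W$ is bounded uniformly in
$k$. By density we may assume $g\in H^2(\RR)$. Fix
$\psi\in C_c^\infty(\RR)$ equal to $1$ on $[0,T]$, and define
\[
v_\tau=\int e^{it\tau}\psi(t)e^{-itP_k}g\,dt=\hat\psi(P_k-\tau)g\in H^2(\RR).
\]
For $v=v_\tau$ we have $f=(\tau-P_k+V)v_\tau$. Hence, if $\mu$ is the
spectral measure of $g$ for $P_k$,
\[
M\lesssim\int\ang{\lambda-\tau}^2|\hat\psi(\lambda-\tau)|^2\,d\mu(\lambda).
\]
Now integrate \eqref{E:ode} in $\tau$. On the left we use Plancherel's
theorem. On the right we use
$|\tau|^{1/2}\leq|\lambda|^{1/2}+|\lambda-\tau|^{1/2}$ and the rapid decay
of $\hat\psi$. It follows that the time integral in
Proposition~\ref{P:mode} is at most
\[
C_T\Big(n^{2m/(m+1)}\|g\|^2+\big\||P_k|^{1/4}g\big\|^2\Big).
\]
Finally, interpolating the bound $\|P_kg\|\lesssim\|(n^2+D_x^2)g\|$ with
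the trivial bound on $L^2$ gives
\[
\big\||P_k|^{1/4}g\big\|^2\lesssim\|(n^2+D_x^2)^{1/4}g\|^2
\leq n\|g\|^2+\|\ang{D_x}^{1/2}g\|^2.
\]
Since $n\leq n^{2m/(m+1)}$, the proposition follows. \qed

\subsection{Proof of Proposition \ref{P:ode}}

For $n\geq1$, write
\[
w=n^2W,\qquad q=\tau+w,\qquad\delta=n^{-1/(m+1)}.
\]
The length $\delta$ is the one at which $w$ and $\pa_x^2$ balance:
$n^2\delta^{2m}=\delta^{-2}$. Given a second length $L\in[\delta,1]$, set
\[
\ell=L+|x|,\qquad p=\big(|\tau|+n^2L^{2m}+w\big)^{1/2},\qquad
\omega=\frac{L}{\ell^2p}.
\]
Since $p\geq nL^m\geq\delta^{-1}$, and by the first part of \eqref{E:W},
\begin{equation}\label{E:p}
L\rho\leq\ell\leq\rho,\qquad p\geq1,\qquad p\ell\geq1,\qquad
p\gtrsim n(\ell/\rho)^m.
\end{equation}
The last of these and \eqref{E:W} give
\begin{equation}\label{E:slow}
|w^{(j)}|\lesssim\frac{p^2}{\ell^j\rho^2}\quad(j=1,2),
\qquad\text{and hence}\qquad|\omega'|\lesssim\frac{\omega}{\ell}.
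\end{equation}

\begin{lemma}\label{L:main}
There is $K\geq1$, depending only on $m$, such that whenever
$K\delta\leq L\leq1$, and for all $\tau\in\RR$ and $v\in H^2(\RR)$,
\[
\int\omega\Big(|v'|^2+\frac1\rho\Big(\delta^{-2}+w+\frac{\tau^2}{p^2}\Big)
|v|^2\Big)dx\lesssim M.
\]
\end{lemma}

We take $n_0=K^{m+1}$, so that $K\delta\leq1$, and use the two extreme
values of $L$.

For $L=1$ we have $\omega=\rho^{-2}p^{-1}$ and $p\lesssim n+|\tau|^{1/2}$.
The lemma gives
\[
\|\rho^{-1}v'\|^2\lesssim(n+|\tau|^{1/2})M.
\]

For $L=K\delta$ we have $n^2L^{2m}=K^{2m}\delta^{-2}$. Together with
$2|\tau|\leq p^2+\tau^2/p^2$, this shows that
$p^2\lesssim\delta^{-2}+w+\tau^2/p^2$. The lemma therefore gives
$\int\omega p^2\rho^{-1}|v|^2dx\lesssim M$. By \eqref{E:p}, and because
$m\geq2$,
\[
\omega p^2=\frac{Lp}{\ell^2}\gtrsim
\frac{nL}{\rho^2}\Big(\frac\ell\rho\Big)^{m-2}
\geq\frac{nL^{m-1}}{\rho^2}\geq\frac1{\delta^2\rho^2}.
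\]
Thus $n^2\|\rho^{-3/2}v\|^2\lesssim n^2\delta^2M=n^{2m/(m+1)}M$, and
\eqref{E:ode} is proved. \qed

\subsection{Proof of Lemma \ref{L:main}}

Let $L\in[\delta,1]$ be arbitrary for the moment; no implicit constant will
depend on it. Put
\[
\phi=\frac x\ell,\qquad\kappa=\frac q{p^2},
\]
so that $|\phi|\leq1$, $|\kappa|\leq1$ and $\phi'=p\,\omega$. We apply
\eqref{E:id} with
\begin{equation}\label{E:ab}
a=\frac\phi p,\qquad
b=a'-(2-\kappa)\omega=-(1-\kappa)\omega-\frac{\phi w'}{2p^3}.
\end{equation}
Both functions are bounded and Lipschitz. We shall compare the two sides of
\eqref{E:id} with the finite quantities
\[
I=\int\omega\Big(|v'|^2+\frac1\rho\Big(w+\frac{\tau^2}{p^2}\Big)|v|^2\Big)dx,
\qquad J=\int\frac\omega\rho|v|^2dx.
\]

\medskip
\noindent{\bf Step 1: Positivity.}
The coefficient of $|v'|^2$ in \eqref{E:id} is $(2-\kappa)\omega\geq\omega$.
Since $a'+b=\kappa\omega-\phi w'/p^3$, the coefficient of $|v|^2$ is
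\[
(a'+b)q+aw'=\kappa^2p^2\omega+(1-\kappa)\frac{\phi w'}p.
\]
Both terms are nonnegative, whatever the sign of $q$. Moreover,
\eqref{E:p} and \eqref{E:W} give
\[
\frac{\phi w'}{p}=\omega\,\frac{\ell}{L}\,xw'\geq\omega\rho\,xw'
\gtrsim\frac{\omega w}{\rho}.
\]
So the coefficient is at least a constant times $\omega/\rho$ times
\[
\kappa^2p^2+(1-\kappa)w=w+\frac{\tau^2+\tau w}{p^2}
\geq w+\frac{\tau^2-w^2}{2p^2}
\geq\frac12\Big(w+\frac{\tau^2}{p^2}\Big),
\]
where we used $w\leq p^2$. Hence the left side of \eqref{E:id} is
$\gtrsim I$.

\medskip
\noindent{\bf Step 2: The error terms.}
We have $\kappa'=(1-\kappa)w'/p^2$ and
\[
b'=\kappa'\omega-(1-\kappa)\omega'-\frac{\omega w'}{2p^2}
-\frac\phi{2p}\Big(\frac{w''}{p^2}-\frac{3(w')^2}{2p^4}\Big).
\]
By \eqref{E:slow} and \eqref{E:p},
\[
|a|\leq\frac1p,\qquad|b|\lesssim\frac1{p\ell}\leq1,\qquad
|b'|\lesssim\frac\omega\ell+\frac1{p\ell^2\rho^2}\lesssim\frac\omega{L\rho}.
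\]
By Cauchy--Schwarz, the right side of \eqref{E:id} is therefore
\[
\lesssim L^{-1}(IJ)^{1/2}+\|f\|\big(\|v'/p\|+\|v\|\big).
\]
To bound $\|v'/p\|$, use \eqref{E:id} once more, with $(0,-p^{-2})$ in
place of $(a,b)$. Since $|w'|/p^3\lesssim1/(p\ell)\leq1$, this yields
\[
\|v'/p\|^2=\Re\int\Big(\kappa|v|^2+\frac{w'}{p^4}v\bar v'
-\frac{f\bar v}{p^2}\Big)dx\lesssim M+\|v\|\,\|v'/p\|.
\]
Thus $\|v'/p\|^2\lesssim M$, and with Step 1 we obtain
\begin{equation}\label{E:I}
I\lesssim L^{-1}(IJ)^{1/2}+M.
\end{equation}

\medskip
\noindent{\bf Step 3: The uncertainty principle.}
We claim that
\begin{equation}\label{E:J}
J\lesssim\delta^2I.
\end{equation}
For $|x|\geq\delta$ we have $w\gtrsim\delta^{-2}$, which takes care of that
part of $J$. For $|x|\leq\delta$, comparing $v(x)$ with
$v(x+\delta\operatorname{sgn}x)$ gives
\[
\int_{|x|\leq\delta}|v|^2dx\leq2\int_{\delta\leq|x|\leq2\delta}|v|^2dx
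+2\delta^2\int_{|x|\leq2\delta}|v'|^2dx.
\]
On $|x|\leq2\delta$ we have $\rho\asymp1$, and also
$\omega\asymp\omega(0)$, because $|\omega'|/\omega\lesssim1/L\leq1/\delta$.
Multiplying the last display by $\omega(0)$ completes the proof of
\eqref{E:J}.

Inserting \eqref{E:J} into \eqref{E:I} gives $I\leq C(\delta/L)I+CM$, with
$C\geq1$ depending only on $m$. Take $K=2C$. If $L\geq K\delta$, then
$I\lesssim M$, and $\delta^{-2}J\lesssim M$ by \eqref{E:J}. These two
bounds are the assertion of the lemma. \qed

\begin{remark}
Only \eqref{E:W} was used. Proposition~\ref{P:ode} therefore holds for
every $C^2$ function $W$ satisfying \eqref{E:W} with some real $m\geq2$,
with constants depending on those in \eqref{E:W}.
\end{remark}

\section{Quasimodes and sharpness}\label{S:sharp}

The estimate is saturated on a time interval of length comparable to
$k^{-2/(m+1)}$. This is due to Christianson and Wunsch
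\cite[Theorem 3]{CW}, who use a complex WKB quasimode. A rescaled bump
function is enough.

\begin{theorem}\label{T:sharp}
Fix a nonzero $\chi\in C_c^\infty((-1,1))$. For an integer $k\geq1$, let
$\delta=k^{-1/(m+1)}$ and $u_0=e^{ik\theta}A^{-1/2}\chi(x/\delta)$. There
is $c>0$, independent of $k$, such that
\[
\int_0^{c\delta^2}\|\pa_\theta e^{it\Delta}u_0\|_{L^2(X\cap\{|x|<1\})}^2\,dt
\geq\frac c4\,k^{2m/(m+1)}\|u_0\|_{L^2(X)}^2.
\]
\end{theorem}

\begin{proof}
Let $g=\chi(x/\delta)$. On its support $k^2W\lesssim\delta^{-2}$, so
$\|P_kg\|\leq C_\chi\delta^{-2}\|g\|$. Put $c=1/(2C_\chi)$. For
$0\leq t\leq c\delta^2$,
\[
\|e^{-itP_k}g-g\|\leq t\|P_kg\|\leq\tfrac12\|g\|,
\]
and hence $\|e^{-itP_k}g\|_{L^2(-1,1)}\geq\frac12\|g\|$. Square this,
multiply by $k^2$, integrate in $t$, and use \eqref{E:conj}.
\end{proof}

For these data,
$\|\ang{D_x}^{1/2}u_0\|_{L^2(X)}^2=O(k^{1/(m+1)})\|u_0\|_{L^2(X)}^2$, by
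scaling and the commutator bound following Proposition~\ref{P:mode}. This
is of lower order than $k^{2m/(m+1)}\|u_0\|_{L^2(X)}^2$. Letting
$k\to\infty$ shows that the exponent of $\ang{D_\theta}$ in
Theorem~\ref{T:main} cannot be lowered for any $T>0$.

\begin{thebibliography}{MMTT10}

\bibitem[BCMP19]{BCMP}
R.~Booth, H.~Christianson, J.~Metcalfe, and J.~Perry.
Localized energy for wave equations with degenerate trapping.
\emph{Math. Res. Lett.}, 26(4):991--1025, 2019.

\bibitem[Bur04]{Bu}
N.~Burq.
Smoothing effect for Schr\"odinger boundary value problems.
\emph{Duke Math. J.}, 123(2):403--427, 2004.

\bibitem[Chr08]{Ch1}
H.~Christianson.
Dispersive estimates for manifolds with one trapped orbit.
\emph{Comm. Partial Differential Equations}, 33:1147--1174, 2008.

\bibitem[Chr18]{Ch2}
H.~Christianson.
High-frequency resolvent estimates on asymptotically Euclidean warped
products.
\emph{Comm. Partial Differential Equations}, 43(9):1306--1362, 2018.

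\bibitem[CM14]{CM}
H.~Christianson and J.~Metcalfe.
Sharp local smoothing for warped product manifolds with smooth inflection
transmission.
\emph{Indiana Univ. Math. J.}, 63(4):969--992, 2014.

\bibitem[CS88]{CS}
P.~Constantin and J.-C.~Saut.
Local smoothing properties of dispersive equations.
\emph{J. Amer. Math. Soc.}, 1(2):413--439, 1988.

\bibitem[CW13]{CW}
H.~Christianson and J.~Wunsch.
Local smoothing for the Schr\"odinger equation with a prescribed loss.
\emph{Amer. J. Math.}, 135(6):1601--1632, 2013. arXiv:1103.3908.

\bibitem[Doi96]{Doi}
S.~Doi.
Smoothing effects of Schr\"odinger evolution groups on Riemannian
manifolds.
\emph{Duke Math. J.}, 82(3):679--706, 1996.

\bibitem[DR10]{DR}
M.~Dafermos and I.~Rodnianski.
The black hole stability problem for linear scalar perturbations.
arXiv:1010.5137, 2010.

\bibitem[DS19]{DS}
K.~Datchev and J.~Shapiro.
Semiclassical estimates for scattering on the real line.
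arXiv:1903.02743, 2019.

\bibitem[Kat66]{Ka}
T.~Kato.
Wave operators and similarity for some non-selfadjoint operators.
\emph{Math. Ann.}, 162:258--279, 1966.

\bibitem[MMTT10]{MMTT}
J.~Marzuola, J.~Metcalfe, D.~Tataru, and M.~Tohaneanu.
Strichartz estimates on Schwarzschild black hole backgrounds.
\emph{Comm. Math. Phys.}, 293(1):37--83, 2010.

\bibitem[Sj\"o87]{Sj}
P.~Sj\"olin.
Regularity of solutions to the Schr\"odinger equation.
\emph{Duke Math. J.}, 55(3):699--715, 1987.

\bibitem[SZ07]{SZ}
J.~Sj\"ostrand and M.~Zworski.
Fractal upper bounds on the density of semiclassical resonances.
\emph{Duke Math. J.}, 137(3):381--459, 2007.

\bibitem[Veg88]{Ve}
L.~Vega.
Schr\"odinger equations: pointwise convergence to the initial data.
\emph{Proc. Amer. Math. Soc.}, 102(4):874--878, 1988.

\end{thebibliography}

\end{document}
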